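# A short proof that the 0-Hecke–Clifford algebras categorify the peak algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Y. Li proved that the projective supermodules of the 0-Hecke–Clifford algebras realize the peak Hopf algebra. Induction from the 0-Hecke algebras becomes the descent-to-peak transform, and the image of the Cartan map is the ring of Schur $Q$-functions. We give a short proof that assumes nothing about 0-Hecke–Clifford algebras beyond their standard basis. The key observation is that, on a module induced from a simple 0-Hecke module, the whole algebra acts through a Clifford algebra. We also derive Li's decomposition and restriction rules and his freeness theorem.

## 1. The theorem

### 1.1 Notation

Modules are finite-dimensional over an algebraically closed field $k$ of characteristic $0$. Supermodules and their direct summands are taken up to parity change, and $\operatorname{Hom}$ includes both even and odd maps. Hopf algebras and Grothendieck groups have rational coefficients unless stated otherwise. The integral lattices are identified at the end of §4. Degree $0$ is trivial, so formulas are written for degree $n\ge1$.

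For a composition $\alpha$ of $n$, let $D(\alpha)\subseteq[n-1]$ be its descent set and $\bar\alpha$ its reverse. Put
$$P(\alpha)=\{p\in D(\alpha):p\ge2,\ p-1\notin D(\alpha)\},\qquad \partial\alpha=D(\alpha)\,\triangle\,(D(\alpha)+1).$$
The sets $P(\alpha)$ are the *peak sets* of degree $n$: the subsets of $\{2,\dots,n-1\}$ with no two consecutive elements. Put $l(P)=\lfloor(|P|+1)/2\rfloor$.

The Hopf algebras $\mathrm{NSym}$ and $\mathrm{QSym}$ are dual, with $\langle R_\alpha,F_\beta\rangle=\delta_{\alpha\beta}$ for the ribbon and fundamental bases. The algebra $\mathrm{NSym}$ is free on the complete functions $H_n=R_{(n)}$. Its elementary functions are denoted $E_n$. Set
$$Q_n=\sum_{i=0}^nE_iH_{n-i},\qquad \Xi_P=\sum_{P(\alpha)=P}R_\alpha,\qquad K_P=2^{|P|+1}\sum_{\alpha:\,P\subseteq\partial\alpha}F_\alpha .$$
Define algebra maps $\Theta,\pi$ on $\mathrm{NSym}$ and a linear map $\vartheta$ on $\mathrm{QSym}$ by
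$$\Theta(H_n)=Q_n,\qquad \pi(H_n)=h_n,\qquad \vartheta(F_\alpha)=K_{P(\alpha)}.$$
Let $\mathrm{Peak}=\operatorname{im}\Theta$ and $\mathrm{Peak}^*=\operatorname{im}\vartheta$. They have bases $\{\Xi_P\}$ and $\{K_P\}$, and are paired by $[\Xi_P,K_{P'}]=\delta_{PP'}$. The ring $\Omega$ of Schur $Q$-functions is generated by the $q_n=\pi(Q_n)=\sum_i e_ih_{n-i}$.

The 0-Hecke algebra $\mathcal H_n$ has generators $T_1,\dots,T_{n-1}$, subject to the braid relations and $T_i^2=-T_i$. The 0-Hecke–Clifford superalgebra $\mathcal A_n$ is obtained by making the $T_i$ even and adjoining odd anticommuting generators $c_1,\dots,c_n$, with $c_j^2=-1$ and
$$T_ic_i=c_{i+1}T_i,\qquad (T_i+1)c_{i+1}=c_i(T_i+1),\qquad T_ic_j=c_jT_i\quad(j\ne i,i+1).\tag{1}$$
The $c_j$ generate a Clifford algebra $Cl_n$, with basis the increasing products $c_D$, $D\subseteq[n]$.

Let $\mathbf S_\alpha=k\eta$ be the $\mathcal H_n$-module on which $T_i$ acts by $-1$ for $i\in D(\alpha)$ and by $0$ otherwise. Let $\mathbf P_\alpha$ be its projective cover. Write $I$ for induction from $\mathcal H_n$ to $\mathcal A_n$ and $U$ for restriction from $\mathcal A_n$ to $\mathcal H_n$. Put $\tilde{\mathbf S}_\alpha=I\mathbf S_\alpha$ and $\tilde{\mathbf P}_\alpha=I\mathbf P_\alpha$.

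Let $\mathcal G$ and $\mathcal K$ be the Grothendieck groups of all modules and of projective modules over $\mathcal H_n$, summed over $n$. Let $\tilde{\mathcal G}$ and $\tilde{\mathcal K}$ be their analogues for $\mathcal A_n$-supermodules. Their products and coproducts are given by induction and restriction along
$$\mathcal H_{m,n}=\mathcal H_m\otimes\mathcal H_n\subseteq\mathcal H_{m+n},\qquad \mathcal A_{m,n}=\mathcal A_m\otimes\mathcal A_n\subseteq\mathcal A_{m+n}.$$
The pairings are $\langle[X],[M]\rangle=\dim\operatorname{Hom}(X,M)$. The Cartan map $\tilde\chi:\tilde{\mathcal K}\to\tilde{\mathcal G}$ sends $[X]$ to $[X]$.

### 1.2 Statement

**Theorem 1** (Li [9, §3.3 and Theorem 4.1.1]; the isomorphism in (a) is due to Bergeron, Hivert and Thibon [1]).

**(a)** $\tilde{\mathcal K}$ and $\tilde{\mathcal G}$ are dual graded Hopf algebras. There is a Hopf isomorphism $\widetilde{\mathrm{Ch}}:\tilde{\mathcal G}\to\mathrm{Peak}^*$ with $\widetilde{\mathrm{Ch}}[\tilde{\mathbf S}_\alpha]=K_{P(\alpha)}$.

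**(b)** Its adjoint $\widetilde{\mathrm{Ch}}{}^*:\mathrm{Peak}\to\tilde{\mathcal K}$ is a Hopf isomorphism, and $\widetilde{\mathrm{Ch}}{}^*(\Theta R_\alpha)=[\tilde{\mathbf P}_\alpha]$.

**(c)** With $\mathrm{Ch}^*(R_\alpha)=[\mathbf P_\alpha]$, the following is a commutative diagram of Hopf algebras:
$$\begin{array}{ccccc}
\mathcal K&\xrightarrow{\ I\ }&\tilde{\mathcal K}&\xrightarrow{\ \tilde\chi\ }&\tilde{\mathcal G}\\
\big\uparrow{\scriptstyle \mathrm{Ch}^*}&&\big\uparrow{\scriptstyle\widetilde{\mathrm{Ch}}{}^*}&&\big\downarrow{\scriptstyle\widetilde{\mathrm{Ch}}}\\
\mathrm{NSym}&\xrightarrow{\ \Theta\ }&\mathrm{Peak}&\xrightarrow{\ \pi\ }&\mathrm{Peak}^*.
\end{array}$$
In particular, $\widetilde{\mathrm{Ch}}(\operatorname{im}\tilde\chi)=\Omega$.

### 1.3 Previous work and what is new

The only previous proof I know is Li's, which builds on [1]. Later work, such as [15], takes the peak characteristic from [1]. The statements in this paper are known. What is new is the proof of Theorem 1, which makes the following replacements.

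| Step | Proof in [1] and [9] | Proof here |
|---|---|---|
| Simple supermodules and their types | Endomorphism rings of the $\tilde{\mathbf S}_\alpha$, intertwiners between them, and splitting by idempotents | The image of $\mathcal A_n$ on $\tilde{\mathbf S}_\alpha$ is a Clifford algebra |
| Characteristic of $\tilde{\mathbf S}_\alpha$ | A composition series from a partial order on subsets | One application of Schur's lemma |
| Hopf axioms | A Mackey theorem for $\mathcal A_n$ | Inherited through $I$ and $U$ |
| Hopf duality | A Frobenius form, its Nakayama automorphism, and the twisted adjunction of [12] | Inherited through $I$ and $U$ |
| Cartan map | A Bruhat filtration and Gessel's formula | A check on the generators $H_n$ |

Two ingredients are borrowed, and both are proved below. The elements $y_i$ of §2 are the $q=0$ versions of Wang's spin Hecke generators [17, §3], which deform those of Sergeev and Yamaguchi. Wang also obtains the basic spin module from a Clifford quotient. The observation here is that at $q=0$ every simple supermodule arises from such a quotient, obtained by identifying some adjacent $y_i$.

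The adjunction argument for (b) and parts of Lemma 3 appear in [9]. Here they are also used to establish the Hopf structures.

### 1.4 Quoted facts

The proof of Theorem 1 uses only the following background, all of which is also assumed in [9].

**(F1) Superalgebras** [2, §2], [4, Ch. 12]. For a finite-dimensional superalgebra, the simple supermodules $L$ and their projective covers $\hat L$ give bases of the two Grothendieck groups. One has $\langle[\hat L],[L']\rangle=\delta_{LL'}\dim\operatorname{End}L$, so the pairing is nondegenerate. Outer tensor product identifies the rational Grothendieck groups of a tensor product of superalgebras with the tensor products of their Grothendieck groups, compatibly with the pairings.

A Clifford superalgebra on $m$ anticommuting generators with nonzero scalar squares is simple as a superalgebra. Its supermodules are direct sums of copies of one simple supermodule $L$, of dimension $2^{\lceil m/2\rceil}$. The dimension of $\operatorname{End}L$ is $1$ for $m$ even and $2$ for $m$ odd.

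**(F2) Standard basis** [1, §5.1]. The elements $c_DT_w$, with $D\subseteq[n]$ and $w\in\mathfrak S_n$, form a basis of $\mathcal A_n$.

**(F3) 0-Hecke algebras** [11], [5]; see also [13]. The $\mathbf S_\alpha$ are all the simple $\mathcal H_n$-modules, and $\mathbf P_{(n)}=\mathbf S_{(n)}$. The assignments $[\mathbf S_\alpha]=F_\alpha$ and $[\mathbf P_\alpha]=R_\alpha$ identify $(\mathcal K,\mathcal G)$ with the dual Hopf algebras $(\mathrm{NSym},\mathrm{QSym})$. We make this identification from now on.

**(F4) Peak functions** [16], [1, §§2–4], [14]. The map $\Theta$ is a Hopf map, and the $\Xi_P$ and $K_P$ are bases as stated above. In degree $n$,
$$Q_n=2\Xi_\emptyset,\qquad K_\emptyset=q_n,\qquad \Theta R_\alpha=\sum_{P\subseteq\partial\alpha}2^{|P|+1}\Xi_P.$$

Comparing the last formula with the definition of $K_P$ gives
$$\langle\Theta F,f\rangle=\langle F,\vartheta f\rangle=[\Theta F,\vartheta f]\qquad(F\in\mathrm{NSym},\ f\in\mathrm{QSym}).\tag{2}$$
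In particular, $\vartheta$ is a Hopf map.

## 2. The simple supermodules

**Lemma 2.** The simple $\mathcal A_n$-supermodules $L_P$ are indexed by the peak sets of degree $n$. For $P=P(\alpha)$,
$$\tilde{\mathbf S}_\alpha\cong L_P^{\oplus2^{l(P)}}.$$
The dimension of $\operatorname{End}L_P$ is $2$ if $|P|$ is even and $1$ if $|P|$ is odd.

*Proof.* For $1\le i<n$, put $d_i=c_{i+1}-c_i$ and
$$y_i=d_iT_i+c_{i+1}=d_i(T_i+1)+c_i.$$
Since $d_i^2=-2$, the odd elements $y_i$ and $c_j$ generate $\mathcal A_n$.

Each $y_i$ anticommutes with each $c_j$. This is clear for $j\ne i,i+1$. For the other two cases, use (1) together with $d_ic_{i+1}=-c_id_i$ and $d_ic_i=-c_{i+1}d_i$:
$$y_ic_i=d_ic_{i+1}T_i+c_{i+1}c_i=-c_iy_i,\qquad y_ic_{i+1}=d_ic_i(T_i+1)+c_ic_{i+1}=-c_{i+1}y_i.$$

By (F2), $\tilde{\mathbf S}_\alpha=Cl_n\eta$ has dimension $2^n$. Put $\phi(i)=i$ if $i\in D(\alpha)$, and $\phi(i)=i+1$ otherwise. The two expressions for $y_i$ give $y_i\eta=c_{\phi(i)}\eta$. Hence, for homogeneous $x\in Cl_n$,
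$$y_i\,x\eta=(-1)^{|x|}xc_{\phi(i)}\eta,\qquad y_iy_j\,x\eta=-xc_{\phi(j)}c_{\phi(i)}\eta.$$
So on $\tilde{\mathbf S}_\alpha$ we have $y_i^2=1$. The operators $y_i,y_j$ coincide if $\phi(i)=\phi(j)$, and anticommute otherwise. For $i<j$, the equality $\phi(i)=\phi(j)$ holds exactly when $j=i+1\in P$.

Let $C_P$ be the Clifford superalgebra on symbols $c_1,\dots,c_n$ of square $-1$ and $y_1,\dots,y_{n-1}$ of square $1$, where $y_{p-1}$ and $y_p$ denote the same generator for each $p\in P$. It has $2n-1-|P|$ generators.

We have shown that $C_P$ acts on $\tilde{\mathbf S}_\alpha$ with the same image as $\mathcal A_n$. This action is faithful because $C_P$ is simple. Thus $\mathcal A_n$ acts through a surjection
$$\mathcal A_n\twoheadrightarrow C_P,\qquad c_j\mapsto c_j,\quad y_i\mapsto y_i,$$
which depends only on $P$.

Let $L_P$ be the pullback of the simple $C_P$-supermodule. By (F1), it has dimension $2^{n-l(P)}$ and the stated endomorphism dimension, and $\tilde{\mathbf S}_\alpha$ is a sum of $2^{l(P)}$ copies of it.

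The $L_P$ are distinct: for $2\le p<n$, the element $(y_{p-1}-y_p)^2$ acts on $L_P$ by $0$ if $p\in P$ and by $2$ otherwise.

Finally, let $L$ be any simple supermodule. A nonzero homogeneous component of $L$ is an $\mathcal H_n$-module, so it contains some $\mathbf S_\alpha$. Then $L$ is a quotient of $\tilde{\mathbf S}_\alpha$, and therefore $L\cong L_{P(\alpha)}$. ∎

In particular, $\tilde{\mathbf P}_{(n)}=\tilde{\mathbf S}_{(n)}=L_\emptyset$ is simple, with a two-dimensional endomorphism algebra. Schur's lemma and $Q_n=2\Xi_\emptyset$ give
$$\dim\operatorname{Hom}(L_\emptyset,\tilde{\mathbf S}_\beta)=\dim\operatorname{Hom}(\tilde{\mathbf S}_\beta,L_\emptyset)=2\delta_{P(\beta),\emptyset}=\langle Q_n,F_\beta\rangle.\tag{3}$$

## 3. The functors $I$ and $U$

**Lemma 3.** The functors $I$ and $U$ induce graded maps
$$I_K:\mathcal K\to\tilde{\mathcal K},\qquad U_K:\tilde{\mathcal K}\to\mathcal K,\qquad I_G:\mathcal G\to\tilde{\mathcal G},\qquad U_G:\tilde{\mathcal G}\to\mathcal G.$$
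All four preserve products and coproducts. Moreover,
$$\langle I_KF,x\rangle=\langle F,U_Gx\rangle\qquad(F\in\mathcal K,\ x\in\tilde{\mathcal G}).\tag{4}$$

*Proof.* Relations (1) allow the $c_j$ to be moved to the right of the $T_i$. So the $T_wc_D$ span $\mathcal A_n$, and they form a basis by (F2) and a dimension count.

The same set $\{c_D:D\subseteq[m+n]\}$ is therefore a basis, on either side, both of $\mathcal A_{m+n}$ over $\mathcal H_{m+n}$ and of $\mathcal A_{m,n}$ over $\mathcal H_{m,n}$. Hence multiplication gives bimodule isomorphisms
$$\mathcal A_{m,n}\otimes_{\mathcal H_{m,n}}\mathcal H_{m+n}\cong\mathcal A_{m+n},\qquad \mathcal H_{m+n}\otimes_{\mathcal H_{m,n}}\mathcal A_{m,n}\cong\mathcal A_{m+n}.\tag{5}$$
Minimal coset representatives show that $\mathcal H_{m+n}$ is free on either side over $\mathcal H_{m,n}$. By (5), the same holds for $\mathcal A_{m+n}$ over $\mathcal A_{m,n}$. All the induction and restriction functors involved are thus exact and preserve projectives, so they act on the Grothendieck groups.

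The first isomorphism in (5) says that $I$ commutes with parabolic restriction. The second says that $U$ commutes with parabolic induction. By transitivity, $I$ commutes with parabolic induction and $U$ with parabolic restriction. Both functors commute with outer tensor products, so both preserve products and coproducts. Equation (4) is Frobenius reciprocity. ∎

## 4. Proof of Theorem 1

**Step 1: $U_GI_G=\vartheta$.** By Lemma 3, $U_GI_G$ is a graded coalgebra endomorphism of $\mathrm{QSym}$. Its transpose is therefore an algebra endomorphism of $\mathrm{NSym}$. By (4) and (3),
$$\langle H_n,U_GI_GF_\beta\rangle=\dim\operatorname{Hom}(\tilde{\mathbf P}_{(n)},\tilde{\mathbf S}_\beta)=\langle Q_n,F_\beta\rangle.$$
So the transpose sends $H_n$ to $Q_n$, and hence equals $\Theta$. Now (2) gives $U_GI_G=\vartheta$.

**Step 2: the characteristic.** Step 1 says that $U_G[\tilde{\mathbf S}_\alpha]=K_{P(\alpha)}$. By Lemma 2,
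$$U_G[L_P]=2^{-l(P)}K_P.\tag{6}$$
Thus $\widetilde{\mathrm{Ch}}:=U_G$ takes a basis of $\tilde{\mathcal G}$ to a basis of $\mathrm{Peak}^*$. It preserves products and coproducts. So $\tilde{\mathcal G}$ is a Hopf algebra and $\widetilde{\mathrm{Ch}}$ is a Hopf isomorphism.

**Step 3: the adjoint.** Both pairings are nondegenerate, so $\widetilde{\mathrm{Ch}}{}^*$ is bijective. For $F\in\mathrm{NSym}$ and $x\in\tilde{\mathcal G}$ we have $U_Gx\in\operatorname{im}\vartheta$. Equations (4) and (2) give
$$\langle I_KF,x\rangle=\langle F,U_Gx\rangle=[\Theta F,\widetilde{\mathrm{Ch}}\,x].$$
Hence $I_K=\widetilde{\mathrm{Ch}}{}^*\Theta$. This is the formula in (b) and the left square in (c).

The maps $I_K$ and $\Theta$ preserve products and coproducts, and $\Theta$ maps onto $\mathrm{Peak}$. So $\widetilde{\mathrm{Ch}}{}^*$ preserves them too. Thus $\tilde{\mathcal K}$ is a Hopf algebra and $\widetilde{\mathrm{Ch}}{}^*$ is a Hopf isomorphism.

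**Step 4: duality.** By Step 3, $I_K$ is surjective. Lemma 3 and the duality of $\mathrm{NSym}$ and $\mathrm{QSym}$ give
$$\langle I_KF,xx'\rangle=\langle\Delta F,U_Gx\otimes U_Gx'\rangle=\langle\Delta I_KF,x\otimes x'\rangle,$$
$$\langle I_KF\cdot I_KF',x\rangle=\langle F\otimes F',\Delta U_Gx\rangle=\langle I_KF\otimes I_KF',\Delta x\rangle.$$
So the nondegenerate pairing of $\tilde{\mathcal K}$ with $\tilde{\mathcal G}$ is a Hopf pairing. This completes (a) and (b).

**Step 5: the Cartan map.** The map $\tilde\chi$ is multiplicative, since both products come from the same functor. The algebra map $\widetilde{\mathrm{Ch}}\,\tilde\chi\,\widetilde{\mathrm{Ch}}{}^*$ acts on the generators of $\mathrm{Peak}$ by
$$Q_n\longmapsto[\tilde{\mathbf P}_{(n)}]\longmapsto[\tilde{\mathbf S}_{(n)}]\longmapsto K_\emptyset=q_n=\pi(Q_n).$$
It therefore equals the Hopf map $\pi$. Consequently $\tilde\chi$ is a Hopf map, and $\widetilde{\mathrm{Ch}}(\operatorname{im}\tilde\chi)=\pi(\mathrm{Peak})=\Omega$. ∎

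**The integral lattices.** Lemma 2 gives $\dim\operatorname{End}L_P=2^{|P|+1-2l(P)}$. Together with (6) and (F1), this yields
$$[\hat L_P]=\widetilde{\mathrm{Ch}}{}^*\bigl(2^{|P|+1-l(P)}\,\Xi_P\bigr).\tag{7}$$
Equations (6) and (7) identify both integral Grothendieck groups. They also show that the extension of scalars, implicit in [9], is necessary. For $n=3$, the Cartan image of $[\hat L_{\{2\}}]$ is $2\pi(R_{(2,1)})=\frac12K_{\{2\}}$, which is outside the integer span of the $K_P$.

## 5. Decomposition and restriction rules

Let $\rho$ be the anti-automorphism of $\mathrm{NSym}$ that fixes each $H_n$. It satisfies $\rho R_\alpha=R_{\bar\alpha}$.

**Corollary 4** (Li [9, §4.1]). Let $\alpha=(\alpha_1,\dots,\alpha_r)$ be a composition of $n$.

**(i)** $\tilde{\mathbf P}_\alpha\cong\bigoplus_{P\subseteq\partial\alpha}\hat L_P^{\oplus2^{l(P)}}$.

**(ii)** $U_KI_K=\rho\Theta\rho$. Equivalently,
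$$[U\tilde{\mathbf P}_\alpha]=\sum_{\beta:\,P(\beta)\subseteq\partial\bar\alpha}2^{|P(\beta)|+1}[\mathbf P_{\bar\beta}].$$

**(iii)** The restriction of $\tilde{\mathbf P}_\alpha$ to $\mathcal A_{n-1}$ is $\bigoplus_\beta\tilde{\mathbf P}_\beta^{\oplus2}$, where $\beta$ runs through the following list:

- $(\alpha_2,\dots,\alpha_r)$, if $\alpha_1=1$;
- $(\alpha_1,\dots,\alpha_i-1,\dots,\alpha_r)$, for each $i\le r$ with $\alpha_i>1$;
- $(\alpha_1,\dots,\alpha_{i-1},\alpha_i+\alpha_{i+1}-1,\alpha_{i+2},\dots,\alpha_r)$, for each $i<r$ with $\alpha_i>1$.

*Proof.* (i) Apply $\widetilde{\mathrm{Ch}}{}^*$ to the formula for $\Theta R_\alpha$ in (F4), and use (7).

(ii) Both sides are algebra maps, so it suffices to show that $U_K[L_\emptyset]=\rho Q_n$.

By (1), the assignment $T_i\mapsto T_{n-i}$, $c_j\mapsto c_{n+1-j}$ extends to an ordinary algebra anti-automorphism $\sigma$ of $\mathcal A_n$. Let $M^\vee$ be the linear dual of $M$, with action $(af)(m)=f(\sigma(a)m)$. This duality preserves simplicity, commutes with $U$, and takes $\mathbf S_\beta$ to $\mathbf S_{\bar\beta}$. It fixes $L_\emptyset$, which is the only simple supermodule of dimension $2^n$.

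By reciprocity and (3), the multiplicity of $\mathbf P_\beta$ in the projective module $UL_\emptyset$ is therefore
$$\dim\operatorname{Hom}(UL_\emptyset,\mathbf S_\beta)=\dim\operatorname{Hom}(\mathbf S_{\bar\beta},UL_\emptyset)=\langle Q_n,F_{\bar\beta}\rangle=\langle\rho Q_n,F_\beta\rangle.$$

(iii) By (5) and $\dim\mathcal A_1=2$, the restriction consists of two copies of $I(\mathbf P_\alpha|_{\mathcal H_{n-1}})$. By (F3), the multiplicity of $\mathbf P_\beta$ in $\mathbf P_\alpha|_{\mathcal H_{n-1}}$ is $\langle R_\alpha,F_\beta F_{(1)}\rangle$.

Fix a permutation of $[n-1]$ whose increasing runs have lengths $\beta$. By the shuffle rule for fundamental functions [3], this multiplicity counts the ways of inserting the letter $n$ so that the run lengths become $\alpha$. There are three kinds of insertion:

- At the front, it adds a first part $1$.
- At the end of the $i$th run, it increases $\beta_i$ by $1$.
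- After the $a$th letter of the $i$th run, with $1\le a<\beta_i$, it replaces $\beta_i$ by $(a+1,\beta_i-a)$.

Inverting these three operations gives the list. ∎

## 6. Freeness over the Schur $Q$-functions

Let $\mathrm{Peak}^*_{\mathbb Z}=\vartheta(\mathrm{QSym}_{\mathbb Z})$ be the integer span of $1$ and the $K_P$, and let $\Omega_{\mathbb Z}=\mathbb Z[q_1,q_2,\dots]$. Since $\vartheta$ is a Hopf map and $\Delta q_n=\sum_iq_i\otimes q_{n-i}$, the inclusion $\Omega_{\mathbb Z}\subseteq\mathrm{Peak}^*_{\mathbb Z}$ is one of connected graded bialgebras.

**Theorem 5** (Li [9, §4.2], [8]). $\mathrm{Peak}^*$ is a free $\Omega$-module. Moreover, $\mathrm{Peak}^*_{\mathbb Z}$ is a free $\Omega_{\mathbb Z}$-module.

The proof in [9] uses Heisenberg doubles, following Savage and Yacobi [13]. The integral statement is obtained in [8] from a stronger structure theorem, using $\lambda$-rings and Lyndon words. For freeness alone, the classical argument of Milnor and Moore [10, §4] suffices, and we give it in full.

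*Proof over a field.* Let $W\subseteq B$ be any inclusion of connected graded bialgebras over a field, and let $W_+$ be the positive-degree part of $W$. Choose homogeneous $v_i\in B$ whose images $\bar v_i$ form a basis of $C=B/W_+B$. By induction on degree, the $v_i$ generate $B$ as a $W$-module.

Let $\delta:B\to B\otimes C$ be the coproduct followed by projection in the second factor. For $w\in W$ we have $\Delta w\in w\otimes1+W\otimes W_+$, so $\delta(wb)=(w\otimes1)\delta(b)$. Also, $\delta(v_i)$ equals $1\otimes\bar v_i$ plus terms whose second factor has smaller degree.

Suppose that $\sum w_iv_i=0$ is a nontrivial relation. Let $d$ be the largest degree of a $v_i$ with $w_i\ne0$. Apply $\delta$ and take the component in $B\otimes C_d$. This gives $\sum_{\deg v_i=d}w_i\otimes\bar v_i=0$, a contradiction. So the $v_i$ form a $W$-basis of $B$, which proves the first assertion.

*Proof over $\mathbb Z$.* Now take $B=\mathrm{Peak}^*_{\mathbb Z}$ and $W=\Omega_{\mathbb Z}$. We first show that $W$ is a direct summand of $B$ as an abelian group.

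Order the monomial quasisymmetric functions $M_\beta$ of each degree lexicographically. Stembridge's formula [16, Prop. 2.2] reads
$$K_P=\sum_{P\subseteq D(\beta)\cup(D(\beta)+1)}2^{\ell(\beta)}M_\beta,$$
where $\ell(\beta)$ is the number of parts. Its leading term is the one with $D(\beta)=P$.

Schur's functions $\mathsf Q_\lambda$, for strict partitions $\lambda$, form a $\mathbb Z$-basis of $W$ and have leading terms $2^{\ell(\lambda)}M_\lambda$ [6, III.8]. Each $D(\lambda)$ is a peak set. Thus $\mathsf Q_\lambda$ equals $K_{D(\lambda)}$ plus an integer combination of $K_P$ with smaller leading monomials. So the $\mathsf Q_\lambda$ extend to a $\mathbb Z$-basis of $B$.

It follows that $W\otimes\mathbb F\to B\otimes\mathbb F$ is injective for every field $\mathbb F$. Put $C=B/W_+B$. By the field case, the Hilbert series of $C\otimes\mathbb F$ is the quotient of those of $B$ and $W$, so it does not depend on $\mathbb F$. Each finitely generated abelian group $C_n$ is therefore free.

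Lift a homogeneous $\mathbb Z$-basis of $C$ to homogeneous elements of $B$. These generate $B$ over $W$ by induction on degree. They are $W$-linearly independent by the case $\mathbb F=\mathbb Q$. ∎

## References

For general background on $\mathrm{NSym}$ and $\mathrm{QSym}$, see [3] and [7].

1. N. Bergeron, F. Hivert, J.-Y. Thibon, *The peak algebra and the Hecke–Clifford algebras at $q=0$*, J. Combin. Theory Ser. A 107 (2004), 1–19.
2. J. Brundan, A. Kleshchev, *Hecke–Clifford superalgebras, crystals of type $A_{2\ell}^{(2)}$ and modular branching rules for $\widehat S_n$*, Represent. Theory 5 (2001), 317–403.
3. D. Grinberg, V. Reiner, *Hopf algebras in combinatorics*, arXiv:1409.8356, Chapter 5.
4. A. Kleshchev, *Linear and Projective Representations of Symmetric Groups*, Cambridge University Press, 2005.
5. D. Krob, J.-Y. Thibon, *Noncommutative symmetric functions IV: Quantum linear groups and Hecke algebras at $q=0$*, J. Algebraic Combin. 6 (1997), 339–376.
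6. I. G. Macdonald, *Symmetric Functions and Hall Polynomials*, 2nd ed., Oxford University Press, 1995.
7. C. Malvenuto, C. Reutenauer, *Duality between quasi-symmetric functions and the Solomon descent algebra*, J. Algebra 177 (1995), 967–982.
8. Y. Li, *Towards a polynomial basis of the algebra of peak quasisymmetric functions*, arXiv:1605.08879.
9. Y. Li, *Representation theory of 0-Hecke–Clifford algebras*, arXiv:1504.04922.
10. J. W. Milnor, J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.
11. P. N. Norton, *0-Hecke algebras*, J. Austral. Math. Soc. Ser. A 27 (1979), 337–357.
12. D. Rosso, A. Savage, *Towers of graded superalgebras categorify the twisted Heisenberg double*, arXiv:1406.0421.
13. A. Savage, O. Yacobi, *Categorification and Heisenberg doubles arising from towers of algebras*, arXiv:1309.2513.
14. M. Schocker, *The peak algebra of the symmetric group revisited*, Adv. Math. 192 (2005), 259–309.
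15. D. Searles, *Diagram supermodules for 0-Hecke–Clifford algebras*, arXiv:2202.12022.
16. J. R. Stembridge, *Enriched $P$-partitions*, Trans. Amer. Math. Soc. 349 (1997), 763–788.
17. W. Wang, *Spin Hecke algebras of finite and affine types*, Adv. Math. 212 (2007), 723–748.
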